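\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\hch}{\widehat{\operatorname{ch}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\WZ}{WZ}
\DeclareMathOperator{\CH}{CH}
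\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\title[Abel--Jacobi invariants for hypersurfaces]{The Abel--Jacobi invariant of a coherent sheaf\\ on a smooth projective hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Favero and Kelly computed the primitive Chern character of a coherent sheaf on an even-dimensional smooth hypersurface from its matrix factorization. We remove the parity restriction by refining the Chern character to Deligne cohomology. In odd dimension the new component is an Abel--Jacobi invariant, and we prove that it is the Wess--Zumino term of the factorization on the Milnor fibre. For homologically trivial cycles the formula holds integrally, and it extends to all smooth complete intersections of odd dimension. Its derivative in a family of hypersurfaces is a polynomial of Kapustin--Li type. As an application, we extend the Morrison--Walcher equation for the quintic to the Dwork family in every odd dimension.
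\end{abstract}
\maketitle

\section{Introduction}

Let $S=\C[x_0,\dots,x_{n+1}]$, and let $Q\in S$ be a form of degree $m$ defining a smooth hypersurface $X\subseteq\PP^{n+1}$. Eisenbud \cite{Eis} showed that minimal free resolutions over $S/(Q)$ become $2$-periodic. Each coherent sheaf $\G$ on $X$ therefore has a resolution by sums of line bundles
\[
\cdots\xrightarrow{A}\mathcal E_0(-m)\xrightarrow{B}\mathcal E_1\xrightarrow{A}\mathcal E_0\to\mathcal V_\ell\to\cdots\to\mathcal V_0\to\G\to0,
\]
where $A$ and $B$ are square matrices over $S$ with $AB=BA=Q\cdot\id$. We always cut the resolution so that $\ell$ is odd. Then $\G$ and $\coker A$ agree in $K_0(X)$ up to the line bundles $\OO_X(d)$, and we call $(A,B)$ a \emph{factorization for} $\G$.

When $n=2k$, the main theorem of Favero and Kelly \cite{FK} expresses the primitive part of $\ch_k(\G)$ as a Kapustin--Li trace of the derivatives of $A$ and $B$. When $n$ is odd, the Chern character in singular cohomology has no primitive part. The Chern character in Deligne cohomology does have one. Let $n=2k-1$, and let $h$ be the hyperplane class. The group $H^{2j}_{\mathcal D}(X,\Q(j))$ is spanned by $h^j$ unless $j=k$. In that degree it also contains $J^k(X)_\Q$, where
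\[
J^k(X)=H^{2k-1}(X,\C)\big/\big(F^k+H^{2k-1}(X,\Z)\big)
\]
is the intermediate Jacobian. Write $\ch_k(\G)=ah^k+Z$ in $\CH^k(X)_\Q$ with $Z$ homologically trivial, and set
\[
\AJ(\G):=\AJ(Z)\in J^k(X)_\Q .
\]
The Hilbert polynomial and $\AJ(\G)$ determine the Deligne Chern character of $\G$. A \emph{lift} of a point of $J^k(X)$ or $J^k(X)_\Q$ is a class in $H^{2k-1}(X,\C)$ mapping to it.

We compute $\AJ(\G)$ from the matrix $A$ alone. For a map $A$ to $\GL_r(\C)$, put
\begin{equation}\label{eq:omega}
\omega_p(A):=\frac{(p-1)!}{(2p-1)!\,(2\pi i)^p}\,\tr\big((dA\,A^{-1})^{2p-1}\big).
\end{equation}
The Milnor fibre $V_Q=\{Q=1\}\subseteq\C^{2k+1}$ is homotopy equivalent to a bouquet of $2k$-spheres \cite{Mil}, and $A$ is invertible on it. Let $z\colon S^{2k}\to V_Q$ be a sphere. Since $\pi_{2k}(\GL_\infty)=0$, the map $(A\circ z)\oplus\id$ extends to a map $\widetilde A$ on the ball. The \emph{Wess--Zumino term} is
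\[
\WZ_A(z):=\int_{B^{2k+1}}\omega_{k+1}(\widetilde A)\in\C/\Z .
\]
It depends only on the homology class of $z$. Taking tubes identifies $H_{2k-1}(X,\Z)$ with $H_{2k}(\PP^{2k}\setminus X,\Z)$. The covering $V_Q\to\PP^{2k}\setminus X$ thus gives a map $\rho\colon H_{2k}(V_Q,\Z)\to H_{2k-1}(X,\Z)$, which we will see is surjective. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X\subseteq\PP^{2k}$ be a smooth hypersurface, $k\ge1$.
\begin{enumerate}
\item Let $(A,B)$ be a factorization for a coherent sheaf $\G$. There is a lift $\nu$ of $\AJ(\G)$ such that, for all $z\in H_{2k}(V_Q,\Z)$,
\[
\langle\nu,\rho z\rangle\equiv\WZ_A(z)\pmod\Q .
\]
\item Let $Z=\sum n_iZ_i$ be a homologically trivial cycle of codimension $k$, and let $(A_i,B_i)$ be a factorization for $\OO_{Z_i}$. There is a lift $\nu$ of $\AJ(Z)\in J^k(X)$ such that, for all $z$,
\[
\langle\nu,\rho z\rangle\equiv\sum n_i\WZ_{A_i}(z)\pmod\Z .
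\]
\end{enumerate}
\end{theorem}

As $\rho$ is surjective, these congruences determine $\AJ(\G)$ and $\AJ(Z)$, the latter including torsion. The proof integrates $\omega_{k+1}(A)$ over small circles around $X$. In even dimension, the same integration returns the formula of \cite{FK} (Remark~\ref{rem:even}).

We obtain Theorem~\ref{thm:main} from a formula for complete intersections.

\begin{theorem}[see Theorem~\ref{thm:ci}]\label{thm:introci}
Let $X=Z(Q_1,\dots,Q_c)$ be a smooth complete intersection of dimension $2k-1$, and put $W=\sum y_iQ_i$ and $p=k+c$. Let $(A,B)$ be a matrix factorization of $W$ attached to $\G$. Then $\omega_p(A)=d\eta$ for a homogeneous rational form $\eta$ with denominator $W^{p-1}$. For any such $\eta$, both parts of Theorem~\ref{thm:main} hold on $\{W=1\}$ with $\WZ_A(z)-\int_z\eta$ in place of $\WZ_A(z)$.
\end{theorem}

The Abel--Jacobi invariant is transcendental, but its derivative is algebraic. Let $\Omega$ be the contraction of $dx_0\wedge\dots\wedge dx_{2k}$ with the Euler field, and let $\nabla$ be the Gauss--Manin connection.

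\begin{theorem}\label{thm:derivative}
Let $(A,B)$ be a family of graded matrix factorizations of forms $Q$ of degree $m$, holomorphic in a parameter $s$ in a disc. Suppose that each $Z(Q)\subseteq\PP^{2k}$ is smooth. Define a polynomial $\kappa$ by
\[
\frac{2}{(2k+2)!}\tr\big((dA\wedge dB)^{k+1}\big)=\kappa\;ds\wedge dx_0\wedge\dots\wedge dx_{2k}.
\]
Then $\AJ(\coker A)$ has a holomorphic lift $\nu(s)$ with
\[
\nabla_s\nu=\frac{(-1)^kk!}{m\,(2\pi i)^k}\,\res\frac{\kappa\,\Omega}{Q^{k+1}} .
\]
\end{theorem}

The polynomial $\kappa$ is the trace $2\tr(\partial_sA\,\partial_0B\cdots\partial_{2k-1}A\,\partial_{2k}B)$, antisymmetrized in its $2k+2$ derivatives. Up to the displayed constant, its class in the Jacobian ring represents Griffiths' infinitesimal invariant. For a complete intersection cycle, $\kappa$ is a determinant (Corollary~\ref{cor:koszul}). This is an odd-dimensional counterpart of Villaflor's formula \cite{Vil}.

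Theorem~\ref{thm:derivative} is an equality in de Rham cohomology, so it also yields inhomogeneous Picard--Fuchs equations. Morrison and Walcher \cite{MW} found such an equation for the quintic threefold. They extracted a pair of curves from a matrix factorization and then differentiated a chain integral; see also \cite{KS}. In Section~\ref{sec:dwork} we derive their equation, and its analogue in every higher odd dimension, from one determinant. We deduce that the cycles involved have infinite order in the Griffiths group.

\subsection{Earlier work and scope}
Formulas for Chern characters of matrix factorizations go back to \cite{KL,PV,DM}. They are related to Hodge theory and topology in \cite{BW,FK,Sho}. These works concern cohomological invariants, not intermediate Jacobians. The Wess--Zumino term is taken from physics \cite{Wit}. It is closely related to Karoubi's relative Chern character \cite{Kar}, which Tamme \cite{Tam} compared with Beilinson's regulator. The link between Cheeger--Simons classes \cite{CS} and Deligne cohomology is due to Gillet--Soul\'e and Brylinski \cite{GS,Bry}, and Lemma~\ref{lem:aj} is a variant of it. Section~\ref{sec:residue} is modelled on transgression to the loop group \cite{PS}, and the idempotent used there comes from \cite{FK}. The step that uses the equation $AB=Q$ is Proposition~\ref{prop:types}, which places all error terms in the Hodge filtration.

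Our argument needs the divisor $\{W=0\}$ to be smooth. We do not obtain a formula for singular hypersurfaces, or for varieties that are not complete intersections. The second theme of \cite{FK}, the Hodge conjecture for Fermat hypersurfaces, is now covered by the announced proof for CM abelian varieties \cite{OAI}. We neither use nor pursue it.

\section{A residue formula for the Wess--Zumino term of a matrix factorization}\label{sec:residue}

\subsection{Secondary invariants}
For a connection with curvature $R$, put $\ch=\tr\exp(iR/2\pi)$. For connections $\nabla_0,\nabla_1$ on one bundle, let $R_s$ be the curvature of $(1-s)\nabla_0+s\nabla_1$. The Chern--Simons form is
\[
\cs_j(\nabla_0,\nabla_1)=\frac{(i/2\pi)^j}{(j-1)!}\int_0^1\tr\big((\nabla_1-\nabla_0)R_s^{j-1}\big)\,ds .
\]
Integrating $\ch_j(\sum s_i\nabla_i)$ over a suitably oriented triangle gives a form $\cs_j(\nabla_0,\nabla_1,\nabla_2)$ with
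\begin{equation}\label{eq:triangle}
\cs_j(\nabla_0,\nabla_2)=\cs_j(\nabla_0,\nabla_1)+\cs_j(\nabla_1,\nabla_2)+d\cs_j(\nabla_0,\nabla_1,\nabla_2).
\end{equation}
For $\vartheta=dA\,A^{-1}$, the connection $d-s\vartheta$ has curvature $-s(1-s)\vartheta^2$. Evaluating a beta integral gives $\omega_j(A)=\cs_j(d,A\circ d\circ A^{-1})$.

To obtain integral statements we use the following version of Cheeger--Simons invariants, in the style of \cite{CF}. A \emph{framed cycle} in a manifold is a smooth map to it from a closed stably framed manifold. Spheres carry the framing that extends over the ball. Framed bordism tensored with $\Q$ is rational homology.

Let $(E,\nabla)$ be a bundle with connection on a framed cycle $\gamma$ of dimension $2j-1$. The complex bordism of $BU(r)$ vanishes in odd degrees. So $\gamma$ bounds a stably complex manifold $\Gamma$ over which $(E,\nabla)$ extends. Form $\Td$ using a connection on the stable tangent bundle of $\Gamma$ that agrees with the framing near $\gamma$, and define
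\[
\hch(E,\nabla)(\gamma):=\int_\Gamma\ch(\nabla)\Td\ \in\C/\Z .
\]
This is independent of the choices by the Riemann--Roch integrality theorem \cite{AH}.

\begin{lemma}\label{lem:characters}
The invariant $\hch$ is additive in $\gamma$ and in $(E,\nabla)$. Moreover:
\begin{enumerate}
\item if $\Gamma$ can be taken framed, then $\hch(E,\nabla)(\gamma)=\int_\Gamma\ch_j(\nabla)$;
\item $\hch(E,\nabla_1)(\gamma)-\hch(E,\nabla_0)(\gamma)=\int_\gamma\cs_j(\nabla_0,\nabla_1)$;
\item if $\nabla$ preserves a subbundle $E'$, then $\hch(E)=\hch(E')+\hch(E/E')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two bundles extend over a common $\Gamma$, since $BU(r)\times BU(r')$ also has only even cells. This gives additivity. In (1) we may take $\Td=1$, and (2) is (1) for a cylinder. In (3), choose a smooth splitting. Then $\nabla$ differs from the direct sum connection by a strictly triangular form, so the Chern--Simons form vanishes.
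\end{proof}

Now let $A$ be an invertible matrix on an even-dimensional framed cycle $z$. On the trivial bundle over $[0,1]\times z$, interpolate linearly from $d$ to $A\circ d\circ A^{-1}$, reparametrizing to be constant near the ends. Gluing the ends by $A$ gives a bundle with connection on $S^1\times z$. We define $\WZ_A(z)$ to be minus its invariant $\hch$. This is additive in $z$ and under block sums. If $(z,A)$ bounds a stably complex manifold $\Gamma$, then $\partial(S^1\times\Gamma)=-S^1\times z$, and so
\begin{equation}\label{eq:wz}
\WZ_A(z)=\int_\Gamma\sum_j\omega_j(A)\Td .
\end{equation}
For spheres this is the definition in the introduction.

\subsection{Integration over a small circle}
Let $Y$ be a smooth manifold. We work with \emph{Laurent forms}
\[
\varphi=\sum_{j\ge j_0}t^j(\alpha_j+\beta_j\wedge dt),
\]
where $\alpha_j,\beta_j$ are smooth forms on $Y$ and the series converges for small $t\neq0$, locally on $Y$. Put $\oint\varphi=2\pi i\,\beta_{-1}$. This operation commutes with $d$. If $S^1$ is a small circle $|t|=\varepsilon$, then $\int_{\gamma\times S^1}\varphi=\int_\gamma\oint\varphi$.

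Let $e$ be a smooth idempotent matrix on $Y$, and put $e'=1-e$. Let $g(y,t)$ be a smooth invertible matrix which is holomorphic in $t$ near $t=0$. Set $u=e'+te$ and $a=ug$. Consider four connections on the trivial bundle:
\begin{align*}
\nabla_0&=d,&\nabla_1&=e\circ d\circ e+e'\circ d\circ e'=d+(2e-1)\,de,\\
\nabla_3&=a\circ d\circ a^{-1},&\nabla_2&=u\circ\nabla_1\circ u^{-1}=\nabla_1-e\,dt/t .
\end{align*}
The connections $\nabla_0,\nabla_3$ are flat, and $\nabla_1,\nabla_2$ have curvature $(de)^2$. Give the bundle $\im e$ the connection $e\circ d$, and put
\[
\Psi_p:=\cs_p(\nabla_0,\nabla_1,\nabla_2)+\cs_p(\nabla_0,\nabla_2,\nabla_3).
\]

\begin{lemma}\label{lem:forms}
For all $p\ge1$, we have $\oint\omega_p(a)=\ch_{p-1}(\im e)+d\oint\Psi_p$.
\end{lemma}

\begin{proof}
By \eqref{eq:triangle},
\[
\omega_p(a)=\cs_p(\nabla_0,\nabla_1)+\cs_p(\nabla_1,\nabla_2)+\cs_p(\nabla_2,\nabla_3)+d\Psi_p .
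\]
The first term does not involve $t$. Conjugating by $a$ shows that the third equals $\cs_p(g^{-1}\circ\nabla_1\circ g,\,d)$, which is regular at $t=0$. So $\oint$ kills both. Along the segment from $\nabla_1$ to $\nabla_2$ the curvature is constant. Hence the second term is $\ch_{p-1}(\im e)\wedge dt/(2\pi i\,t)$.
\end{proof}

This identity lifts to the secondary invariants.

\begin{proposition}\label{prop:tube}
For every framed cycle $\gamma$ in $Y$ of dimension $2p-3$,
\[
\WZ_a(\gamma\times S^1)=\hch(\im e)(\gamma)+\int_\gamma\oint\Psi_p\quad\text{in }\C/\Z .
\]
\end{proposition}

\begin{proof}
Let $\Theta(e,g)$ be the left side minus the right side. It is additive under block sums. Applying Lemma~\ref{lem:forms} on $[0,1]\times\gamma$ shows that it is invariant under homotopies of $(e,g)$.

We have $\Theta(0,g)=0$. Indeed, $\Psi_p$ is then regular at $t=0$, so $\oint\Psi_p=0$. Also $a=g$ extends over $\gamma\times\{|t|\le\varepsilon\}$. There $\omega_p(g)$ contains no $d\bar t$, so its integral is zero.

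We also have $\Theta(e,1)=0$. The space of idempotents is homotopy equivalent to a union of Grassmannians. So $(\gamma,e)$ bounds a stably complex manifold $\Gamma$. By \eqref{eq:wz} and Lemma~\ref{lem:forms},
\[
\WZ_u(\gamma\times S^1)=\int_\Gamma\Big(\ch(\im e)+\sum_jd\oint\Psi_j\Big)\Td=\hch(\im e)(\gamma)+\int_\gamma\oint\Psi_p,
\]
because $\Td=1$ near $\gamma$.

Finally, conjugation by a path of rotations deforms $g\oplus1$ into $1\oplus g$. Thus
\[
\Theta(e,g)=\Theta(e\oplus0,g\oplus1)=\Theta(e\oplus0,1\oplus g)=\Theta(e,1)+\Theta(0,g)=0.\qedhere
\]
\end{proof}

\subsection{Hodge types}\label{sec:types}
Let $W$ be holomorphic on an open set of a complex vector space, with $dW\ne0$ along its zero set $\widehat Y$. Let $A,B$ be holomorphic matrices with $AB=BA=W\cdot\id$. Choose a smooth vector-valued function $v$ on $\widehat Y$ with $dW(v)=1$. By the implicit function theorem there is a unique germ $\lambda(y,t)$ with $\lambda(y,0)=0$ such that
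\[
\Phi(y,t):=y+\lambda(y,t)v(y)\quad\text{satisfies}\quad W(\Phi(y,t))=t .
\]
The map $\Phi$ is smooth, and holomorphic in $t$. It sends $\gamma\times S^1$ to the tube over $\gamma$. We pull meromorphic forms back along $\Phi$ to Laurent forms, often without comment.

Write $a=\Phi^*A=\sum a_jt^j$ and $b=\Phi^*B=\sum b_jt^j$. From $ab=ba=t$ we obtain
\[
a_0b_0=b_0a_0=0,\qquad a_0b_1+a_1b_0=b_0a_1+b_1a_0=1 .
\]
It follows that $e:=a_1b_0$ is idempotent, that $e'=a_0b_1$, and that
\begin{equation}\label{eq:divisible}
ea_0=0,\qquad b_0e'=0 .
\end{equation}
So $g:=e'a+ea/t$ is holomorphic in $t$, with inverse $be'/t+be$, and $a=(e'+te)g$. We are therefore in the situation of the previous subsection. Since $\ker e=\im a_0$, the bundle $\im e$ is identified with the holomorphic bundle $\coker A$ on $\widehat Y$.

Let $F^j$ denote the smooth forms with at least $j$ holomorphic differentials. A connection on a holomorphic bundle is a \emph{$(1,0)$-connection} if it sends holomorphic sections to $(1,0)$-forms.

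\begin{proposition}\label{prop:types}
With this notation:
\begin{enumerate}
\item if $\eta$ is a holomorphic $j$-form divided by $W^l$, then $\oint\eta\in F^{j-l}$;
\item $e\circ d$ is a $(1,0)$-connection on $\coker A$;
\item $\oint\Psi_p\in F^{p-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $w\in\Z$, let $\LL^w$ consist of the Laurent forms with $\alpha_j\in F^{w-j}$ and $\beta_j\in F^{w-j-1}$ for all $j$. Then $\LL^w\LL^{w'}\subseteq\LL^{w+w'}$ and $\oint\LL^w\subseteq F^w$. Also $t^{-1}\in\LL^{-1}$ and $dt/t\in\LL^0$. If $f$ is holomorphic, then $\Phi^*f\in\LL^0$. Moreover $\Phi^*df\in\LL^1$, because the constant term of $\Phi^*f$ is holomorphic on $\widehat Y$. This proves (1).

By \eqref{eq:divisible},
\begin{equation}\label{eq:de}
e\,de=-e\,d(a_0b_1)=-e\,da_0\,b_1 ,
\end{equation}
which has type $(1,0)$. For a holomorphic vector $f$ we have $e\,d(ef)=e\,de\,f+e\,df$. This proves (2).

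For (3), extend the notation to $w\in\frac12\Z$ by $\LL^w=\LL^{\lceil w\rceil}$. Say that a matrix $\chi$ of Laurent forms has \emph{weight at least $w$} if, entry by entry,
\[
e\chi e,\ e'\chi e'\in\LL^{w},\qquad e\chi e'\in\LL^{w+1/2},\qquad e'\chi e\in\LL^{w-1/2}.
\]
Weights add under products, and such a matrix has trace in $\LL^{\lceil w\rceil}$. The matrix $e\,dt/t$ has weight at least $0$. The diagonal blocks of $de$ vanish, so by \eqref{eq:de} it has weight at least $\frac12$.

We claim that $\vartheta-e\,dt/t$ has weight at least $\frac12$, where $\vartheta=da\,b/t$. The matrices $be'/t$ and $ea/t$ are regular at $t=0$ by \eqref{eq:divisible}, and $da,db\in\LL^1$. Therefore
\[
\vartheta e'=da\,(be'/t)\in\LL^1,\qquad e'\vartheta e\in\LL^0,\qquad e\vartheta e-e\,dt/t=-(ea/t)\,db\,e\in\LL^1 .
\]
This proves the claim.

Thus each difference $\nabla_i-\nabla_j$ is a multiple of $e\,dt/t$ plus a matrix of weight at least $\frac12$. Each curvature $R_i$ has weight at least $1$. When $\sum s_i=1$, the curvature of $\sum s_i\nabla_i$ is
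\[
\sum_is_iR_i-\sum_{i<j}s_is_j(\nabla_i-\nabla_j)^2 .
\]
Hence $\Psi_p$ is a linear combination of traces of words in $j$ curvatures and $2p-2-2j$ differences, for various $j$. Expand the differences. The factor $e\,dt/t$ occurs at most once in a nonzero word. So every word has weight at least $j+\frac12(2p-3-2j)=p-\frac32$. Its trace lies in $\LL^{\lceil p-3/2\rceil}=\LL^{p-1}$, which proves (3).
\end{proof}

\section{The Abel--Jacobi component of the Chern character}

\subsection{Intermediate Jacobians and secondary invariants}
Let $Y$ be a smooth projective variety, and let $Z$ be a homologically trivial cycle of codimension $l$. Let $\delta_Z$ be its integration current. Choose an integral chain $\Gamma_Z$ and a current $\eta_Z\in F^l$ such that $d\Gamma_Z=d\eta_Z=\delta_Z$ as currents. Then $\AJ(Z)\in J^l(Y)$ is the class of $\Gamma_Z-\eta_Z$. This is Griffiths' map, with a fixed choice of sign.

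Consider $\C/\Z$-valued functions on framed cycles of dimension $2l-1$ in $Y$. Write $\chi\sim\chi'$ if $\chi-\chi'$ is given by integrating a form in $F^l$. Write $\chi\sim_\Q\chi'$ if this holds modulo $\Q$. The Chern--Simons form $\cs_l$ of two $(1,0)$-connections lies in $F^l$. So, using $(1,0)$-connections, Lemma~\ref{lem:characters} shows that $\hch(\alpha)$ is well defined up to $\sim$ for $\alpha\in K_0(Y)$.

We use the following theorem of L\"ark\"ang and Wulcan \cite{LW}. Let $Z'$ be a subvariety of codimension $l$, and fix a finite locally free resolution of $\OO_{Z'}$. Then its terms carry $(1,0)$-connections $D^\varepsilon$ with two properties. They commute with the differentials outside neighbourhoods that shrink to $Z'$ as $\varepsilon\to0$. And the alternating sum $\ch_l(D^\varepsilon)$ converges to $\delta_{Z'}$ as a current. In terms of Chern forms, the second property says that $c_l$ tends to $(-1)^{l-1}(l-1)!\,\delta_{Z'}$, given that the decomposable monomials of degree $l$ tend to zero, which is also proved there.

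\begin{lemma}\label{lem:aj}
\begin{enumerate}
\item If $Z=\sum n_iZ_i$ is homologically trivial and $\nu$ lifts $\AJ(Z)$, then $\hch(\sum n_i[\OO_{Z_i}])\sim\langle\nu,-\rangle$.
\item Up to $\sim_\Q$, the function $\hch(\alpha)$ depends only on $\ch_l(\alpha)\in\CH^l(Y)_\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose connections $D_i^\varepsilon$ as above. The forms $\kappa_\varepsilon=\sum n_i\ch_l(D^\varepsilon_i)$ are exact and lie in $F^l$. Fix a K\"ahler metric, with Green operator $\mathsf G$ for $\bar\partial$. By the K\"ahler identities, $\eta_\varepsilon=\bar\partial^*\mathsf G\kappa_\varepsilon\in F^l$ satisfies $d\eta_\varepsilon=\kappa_\varepsilon$. The kernel of $\mathsf G$ is smooth off the diagonal. So away from $\bigcup Z_i$, the forms $\eta_\varepsilon$ converge locally uniformly to $\eta_Z:=\bar\partial^*\mathsf G\delta_Z$. We may assume $\nu=[\Gamma_Z-\eta_Z]$. Put
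\[
\chi_\varepsilon(\gamma)=\sum n_i\,\hch(D_i^\varepsilon)(\gamma)-\int_\gamma\eta_\varepsilon .
\]
This is a framed bordism invariant. By Lemma~\ref{lem:characters}(2), $\chi_1-\chi_\varepsilon=\langle f_\varepsilon,-\rangle$ for some $f_\varepsilon\in F^lH^{2l-1}(Y)$.

Any $\gamma$ can be moved off $\bigcup Z_i$. For small $\varepsilon$, the resolutions are then exact along $\gamma$ and the connections commute with their differentials. By Lemma~\ref{lem:characters}(3), $\chi_\varepsilon(\gamma)=-\int_\gamma\eta_\varepsilon$. This converges in $\C/\Z$ to $\langle\nu,\gamma\rangle$. Hence the imaginary part of $f_\varepsilon$ converges. As $F^lH^{2l-1}$ contains no nonzero real class, $f_\varepsilon$ converges to some $f\in F^lH^{2l-1}$. Thus $\chi_1=\langle\nu+f,-\rangle$.

(2) For a bundle $E$ with connection, we have $\ch_l(\operatorname{Sym}^2E)-\ch_l(\Lambda^2E)=2^l\ch_l(E)$ as forms. Some multiple of $(\gamma,E)$ bounds a framed manifold. So the same identity holds for $\hch$ modulo $\Q$. Now $K_0(Y)_\Q$ is the sum of the eigenspaces of the second Adams operation, and $\ch_j$ identifies the $2^j$-eigenspace with $\CH^j(Y)_\Q$. By the identity, $\hch\sim_\Q0$ on this eigenspace when $j\ne l$.
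\end{proof}

\subsection{A formula for complete intersections}
Let $X=Z(Q_1,\dots,Q_c)\subseteq\PP^N$ be a smooth complete intersection of dimension $2k-1\geq1$. Put $d_i=\deg Q_i$ and $p=k+c$. By the Lefschetz theorem, $H^{2j}(X,\Q)=\Q h^j$ for all $j$, and the only odd cohomology is $H^{2k-1}$. So $\AJ(\G)$ is defined as in the introduction.

We use the Cayley trick, as in \cite{Ter}. Give $\C[x,y]=\C[x_0,\dots,x_N,y_1,\dots,y_c]$ the bigrading $\deg x_j=(1,0)$ and $\deg y_i=(-d_i,1)$. Then $W=\sum y_iQ_i$ has bidegree $(0,1)$. The torus $\T=(\C^*)^2$ acts freely on
\[
\widehat P=(\C^{N+1}\setminus0)\times(\C^c\setminus0),
\]
and the quotient is a projective bundle $\pr\colon P\to\PP^N$. Since $X$ is smooth, $W$ cuts out smooth divisors $\widehat Y\subseteq\widehat P$ and $Y\subseteq P$. Put $\widehat U=\widehat P\setminus\widehat Y$ and $V_W=\{W=1\}$. Let $\iota$ be the inclusion of $\pr^{-1}(X)$ in $Y$, and write $\sigma=\iota_*\pr^*$. This map acts on $K_0$, on Chow groups and on cohomology, and it raises codimension by $c-1$.

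\begin{definition}
A \emph{factorization for} $\G$ is a bigraded matrix factorization $(A,B)$ of $W$ such that $[\coker A]-\sigma[\G]\in K_0(Y)$ is an integral combination of the line bundles $\OO_Y(a,b)$.
\end{definition}

If $\G=\widetilde M$ with $M$ finitely generated, then $M\otimes\C[y]$ is a bigraded module over $\C[x,y]/(W)$ with associated sheaf $\sigma\G$. By \cite{Eis}, the periodic tail of its minimal resolution, cut at an even syzygy, is a factorization for $\G$.

Let $\widehat X\subseteq\C^{N+1}\setminus0$ be the punctured cone over $X$. The space $V_W$ is an affine bundle over $(\C^{N+1}\setminus0)\setminus\widehat X$. Since $0<2p-2<2p-1<2N+1$, the tube map $\gamma\mapsto\gamma\times S^{2c-1}$ is an isomorphism $H_{2k-1}(\widehat X,\Z)\cong H_{2p-2}(V_W,\Z)$. Define
\[
\rho\colon H_{2p-2}(V_W,\Z)\cong H_{2k-1}(\widehat X,\Z)\longrightarrow H_{2k-1}(X,\Z).
\]
By the Gysin sequence of $\widehat X\to X$, the map $\rho$ is surjective with finite kernel. Its dual is an isomorphism of Hodge structures
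\begin{equation}\label{eq:rho}
\rho^*\colon H^{2k-1}(X,\Q)(-c)\cong H^{2p-2}(V_W,\Q).
\end{equation}

Call a framed cycle in $V_W$ \emph{admissible} if it bounds a framed manifold in $\widehat P$. The admissible cycles generate $H_{2p-2}(V_W,\Z)$. Indeed, $\widehat X$ is $(2k-2)$-connected \cite{Ham}, so it suffices to consider tubes $S^{2k-1}\times S^{2c-1}$ over spheres. We may parametrize the second factor by the value $q=(Q_1,\dots,Q_c)$ and take $y=\bar q/|q|^2$. Then $y$ extends over $B^{2k}\times S^{2c-1}$. So does $x$, because $\C^{N+1}\setminus0$ is $2N$-connected.

\begin{theorem}\label{thm:ci}
Let $(A,B)$ be a factorization for $\G$. There is a polynomial form $\eta_0$ of bidegree $(0,p-1)$ such that $\eta=\eta_0/W^{p-1}$ satisfies $d\eta=\omega_p(A)$. For any such $\eta$, put $w_A(z)=\WZ_A(z)-\int_z\eta$.
\begin{enumerate}
\item There is a lift $\nu$ of $\AJ(\G)$ with $\langle\nu,\rho z\rangle\equiv w_A(z)\pmod\Q$ for all admissible $z$ of dimension $2p-2$.
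\item Let $Z=\sum n_iZ_i$ be homologically trivial of codimension $k$, and let $(A_i,B_i)$ be a factorization for $\OO_{Z_i}$. There is a lift $\nu$ of $\AJ(Z)\in J^k(X)$ with $\langle\nu,\rho z\rangle\equiv\sum n_iw_{A_i}(z)\pmod\Z$ for all such $z$.
\end{enumerate}
\end{theorem}

Finding $\eta_0$ is a finite problem in linear algebra. We prove the theorem after three lemmas.

\begin{lemma}\label{lem:pole}
Suppose that $AB=BA=W\cdot\id$ on some manifold, and let $j\ge1$ and $\vartheta=dA\,A^{-1}$. Then
\begin{align*}
\tr\big((dA\,dB)^j\,dA\,B\big)&=(-1)^jW^{j+1}\tr\vartheta^{2j+1},\\
\tr\big((dA\,dB)^{j+1}\big)&=(-1)^{j+1}(j+1)\,W^{j}\,dW\wedge\tr\vartheta^{2j+1}.
\end{align*}
In particular, $\omega_p(A)$ has a pole of order at most $p$ along $W=0$.
\end{lemma}

\begin{proof}
From $B=WA^{-1}$ we get $dA\,B=W\vartheta$ and $dA\,dB=-W\vartheta^2-dW\wedge\vartheta$. Expand, using $dW\wedge dW=0$ and $\tr\vartheta^{2i}=0$ for $i\ge1$.
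\end{proof}

Call a form on $\widehat Y$ \emph{invariant} if, in each local trivialization $O\times\T$ of $\widehat Y\to Y$, it is a polynomial in smooth forms on $O$ and in $d\tau_1/\tau_1$, $d\tau_2/\tau_2$. Here $\tau_1,\tau_2$ are the coordinates on $\T$. Such a form has logarithmic poles on the compactification $\widehat Y\times_\T(\PP^1)^2$. So a closed invariant form in $F^j$ defines a class in $F^jH^*(\widehat Y)$ \cite{Del}.

We apply Section~\ref{sec:types} on $\widehat P$. Since $W(\tau y)=\tau_2W(y)$, a partition of unity on $Y$ gives a vector field $v$ with $v(\tau y)=\tau_2^{-1}\tau v(y)$. Then $\Phi(\tau y,\tau_2t)=\tau\Phi(y,t)$. The torus acts on the source and target of $A$ by diagonal matrices of characters, and this action preserves $\nabla_0,\dots,\nabla_3$. All the data depend holomorphically on $\tau$. Hence $\oint\Psi_p$ is invariant, and so is $\oint\eta$ for any $\T$-invariant algebraic form $\eta$ on $\widehat U$.

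\begin{lemma}\label{lem:tubes}
In case (1) of Theorem~\ref{thm:ci}, let $\nu$ be any lift of $\AJ(\G)$. There is an invariant form $\xi\in F^{p-1}$ on $\widehat Y$ with $d\xi=\oint\omega_p(A)$ and
\[
\WZ_A(\gamma\times S^1)\equiv\langle\sigma\nu,\gamma\rangle+\int_\gamma\xi\pmod\Q
\]
for all framed cycles $\gamma$ of dimension $2p-3$ in $\widehat Y$. In case (2), let $\nu$ be any lift of $\AJ(Z)$. The same then holds modulo $\Z$ for $\sum n_i\WZ_{A_i}$ and $\sum n_i\omega_p(A_i)$, provided that $\gamma$ bounds as an abstract framed manifold.
\end{lemma}

\begin{proof}
Put $\F=\coker A$ on $Y$. In case (1), we claim that
\begin{equation}\label{eq:onY}
\hch(\F)\sim_\Q\langle\sigma\nu,-\rangle+\sum r_j\,\hch(L_j),
\end{equation}
with $r_j\in\Q$ and line bundles $L_j$ of the form $\OO_Y(a,b)$. Call a Chow class \emph{ambient} if it is a polynomial in the first Chern classes of these bundles. The subvariety $\pr^{-1}(X)\subseteq Y$ is the zero locus of the regular section $(Q_1,\dots,Q_c)$ of the bundle
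\[
\ker\Big(y\colon\bigoplus\OO_Y(d_i,0)\to\OO_Y(0,1)\Big).
\]
So its class and the Todd class of its normal bundle are ambient. Write $\ch_i(\G)=a_ih^i+Z^{(i)}$ with $Z^{(i)}$ homologically trivial. By Grothendieck--Riemann--Roch, $\ch_{p-1}(\F)$ is the sum of $\sigma Z^{(k)}$, an ambient class, and products of ambient classes with the $\sigma Z^{(i)}$ for $i<k$. These products have zero Abel--Jacobi invariant, since $J^i(X)=0$ for $i<k$. An ambient class of degree $p-1$ is a rational combination of the classes $\ch_{p-1}(\OO_Y(a,b))$. So \eqref{eq:onY} follows from Lemma~\ref{lem:aj}.

In case (2), we have $\sigma[\OO_{Z_i}]=[\OO_{\pr^{-1}Z_i}]$. Lemma~\ref{lem:aj}(1) then gives \eqref{eq:onY} for $\sum n_i[\coker A_i]$, with $\sim$ in place of $\sim_\Q$ and with $r_j\in\Z$.

Now pull back to $\widehat Y$, where each $L_j$ is trivial. Replace the connection on $L_j$ by $d$, and the connection on $\F$ by $e\circ d$. These are invariant $(1,0)$-connections, by Proposition~\ref{prop:types}(2). So each replacement changes $\hch$ by an invariant form in $F^{p-1}$. The invariant $\hch(\OO,d)(\gamma)$ is rational, and it is zero if $\gamma$ bounds abstractly. The congruence now follows from Propositions~\ref{prop:tube} and~\ref{prop:types}(3). Evaluating it on boundaries of small balls gives $d\xi=\oint\omega_p(A)$.
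\end{proof}

The space $\widehat P$ is homotopy equivalent to $S^{2N+1}\times S^{2c-1}$, so it has no cohomology in degrees $2p-2$ and $2p-1$. The Gysin sequence gives an injection and an isomorphism
\begin{equation}\label{eq:gysin}
\oint\colon H^{2p-1}(\widehat U)\hookrightarrow H^{2p-2}(\widehat Y),\qquad
\oint\colon H^{2p-2}(\widehat U)\cong H^{2p-3}(\widehat Y).
\end{equation}
The second map identifies $F^p$ with $F^{p-1}$.

\begin{lemma}\label{lem:eta}
The form $\omega_p(A)$ has a primitive $\eta$ as in Theorem~\ref{thm:ci}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tubes} and \eqref{eq:gysin}, the form $\omega_p(A)$ is exact on $\widehat U$. It remains to bound the pole order of a primitive. For $j\ge p$, let $\mathcal K^j$ be the sheaf on $P$ of $\T$-invariant $j$-forms on $\widehat P$ with a pole of order at most $j-p+1$ along $\widehat Y$. By Lemma~\ref{lem:pole}, $\omega_p(A)$ is a section of $\mathcal K^{2p-1}$.

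Put $l=j-p+1\ge1$. In the basis $dx_I\wedge dy_J/W^l$, the sheaf $\mathcal K^j$ is a sum of the line bundles
\[
\OO_P\Big(-|I|+\sum_{i\in J}d_i,\ l-|J|\Big).
\]
As $l-|J|>-c$, these have no higher direct images on $\PP^N$. As $l\ge1$, their direct images are sums of bundles $\OO(a)$ with $a\ge1-|I|\ge-N$. So $\mathcal K^j$ has no higher cohomology.

By Deligne's comparison of the pole order and logarithmic filtrations for a smooth divisor \cite[\S3.1]{Del}, the complex $\mathcal K^\bullet$ is quasi-isomorphic to its subcomplex of logarithmic forms. That subcomplex is the derived direct image of $\Omega^{\ge p}(\log)$ from the normal crossing compactification $\widehat P\times_\T(\PP^1)^2$ of $\widehat U$. Hence the cohomology of $\Gamma(P,\mathcal K^\bullet)$ is $F^pH^*(\widehat U)$, and it injects into $H^*(\widehat U)$ \cite[\S3.2]{Del}. Therefore $\omega_p(A)\in d\,\Gamma(P,\mathcal K^{2p-2})$.
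\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
We treat both cases at once, writing $w$ for $w_A$ or $\sum n_iw_{A_i}$, and likewise for $\eta$. Since $\eta$ is a primitive of $\omega_p$, the function $w$ is invariant under framed bordism in $\widehat U$. Choose a lift $\nu_0$, and take $\xi$ from Lemma~\ref{lem:tubes}. The invariant form $\xi-\oint\eta$ is closed, and it lies in $F^{p-1}$ by Proposition~\ref{prop:types}(1). By \eqref{eq:gysin}, its class is $\oint f$ for some $f\in F^pH^{2p-2}(\widehat U)$.

Since $H^{2p-1}(\PP^N)=0$, there is a class $b\in H^{2p-2}(\PP^N\setminus X,\C)$ whose period on the tube over any cycle of $X$ equals the period of $\nu_0$ on that cycle. Pull $b$ back to $\widehat U$. Then $b|_{V_W}=\rho^*\nu_0$. Gysin maps commute with pullback along $\pr$ and with enlarging the support from $\pr^{-1}(X)$ to $Y$. So $\oint b$ is the pullback of $\sigma\nu_0$.

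Let $z=\partial\Gamma$ be admissible, with $\Gamma$ transverse to $\widehat Y$. Let $\gamma\subseteq\Gamma$ be the preimage of $\widehat Y$, framed using $W$. Removing a neighbourhood of $\gamma$ from $\Gamma$ gives a framed bordism in $\widehat U$ from $z$ to $\gamma\times S^1$. Moreover $\gamma$ bounds abstractly: take the preimage under $W\colon\Gamma\to\C$ of a generic ray from $0$ that misses $1$. By Lemma~\ref{lem:tubes},
\[
w(z)=w(\gamma\times S^1)\equiv\Big\langle\sigma\nu_0+\oint f,\ \gamma\Big\rangle=\langle b+f,z\rangle,
\]
modulo $\Q$ in case (1) and modulo $\Z$ in case (2). By \eqref{eq:rho}, $f|_{V_W}=\rho^*f'$ with $f'\in F^kH^{2k-1}(X)$. Take $\nu=\nu_0+f'$.
\end{proof}

For a hypersurface, the correction $\eta$ can be dropped.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=1$, so that $Y=X$, $W=yQ$ and $p=k+1$. Then $(A,yB)$ is a factorization for $\G$ in the sense above. The space $V_W\cong\{Q\neq0\}$ fibres over $\C^*$ with fibre $V_Q=V_W\cap\{y=1\}$. As $H_{2k-1}(V_Q,\Z)=0$, the Wang sequence shows that $H_{2k}(V_Q,\Z)\to H_{2k}(V_W,\Z)$ is onto. So the map $\rho$ of the introduction is surjective. Spheres in $V_Q$ are admissible, since they bound balls in $(\C^{2k+1}\setminus0)\times\{1\}$.

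By Theorem~\ref{thm:ci}, it now suffices to show that $\eta|_{V_Q}$ represents a class in $\rho^*F^k$. On the slice $y=1$ we have $\eta=\eta_1/Q^k$, where $\eta_1$ is a polynomial $2k$-form of degree $km$. Let $E$ be the Euler field, and put $\zeta=\iota_E\eta$. Then
\[
\eta-\frac{dQ\wedge\zeta}{mQ}-\frac{d\zeta}{km}=\frac1{Q^k}\Big(\eta_1-\frac{d\iota_E\eta_1}{km}\Big).
\]
The left side is scale invariant and killed by $\iota_E$, so it descends to $\PP^{2k}\setminus X$. On $V_Q$ it is cohomologous to $\eta$. The right side has a pole of order at most $k$. So by Griffiths' theorem \cite{Gri}, its residue lies in $F^kH^{2k-1}(X)$.
\end{proof}

\subsection{A polynomial formula for the derivative}
We normalize Griffiths' residue by $\langle\res\varphi,\gamma\rangle=\frac1{2\pi i}\int_{\gamma\times S^1}\varphi$.

\begin{proof}[Proof of Theorem~\ref{thm:derivative}]
Work on the space with coordinates $(s,x)$. The second identity of Lemma~\ref{lem:pole} and the definition \eqref{eq:omega} give
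\begin{equation}\label{eq:dQomega}
\frac{dQ}{Q}\wedge\omega_{k+1}(A)=\frac{(-1)^{k+1}k!}{(2\pi i)^{k+1}}\cdot\frac{2\tr\big((dA\,dB)^{k+1}\big)}{(2k+2)!\,Q^{k+1}} .
\end{equation}
Contract with the Euler field in the variables $x$, and restrict to the total space $\{Q=1\}$ of the Milnor fibres. There we obtain
\[
\omega_{k+1}(A)=\frac{(-1)^kk!}{m\,(2\pi i)^{k+1}}\,\kappa\,ds\wedge\Omega .
\]
Let $z_s$ be a smooth family of spheres in the fibres. By \eqref{eq:wz}, applied to the cylinder that they sweep out along a path from $0$,
\[
\WZ_A(z_s)-\WZ_A(z_0)=\frac{(-1)^kk!}{m\,(2\pi i)^{k}}\int_0^s\Big\langle\res\frac{\kappa\,\Omega}{Q^{k+1}},\ \rho z_{s'}\Big\rangle\,ds' .
\]
Take $\nu(0)$ from Theorem~\ref{thm:main}, and define $\nu(s)$ by the differential equation in the statement. Then $\langle\nu(s),\rho z_s\rangle\equiv\WZ_A(z_s)\pmod\Q$ for all $s$. Since $\rho$ is surjective, Theorem~\ref{thm:main} shows that $\nu(s)$ lifts $\AJ(\coker A)$.
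\end{proof}

\begin{corollary}\label{cor:koszul}
Suppose that $Q=\sum_{i=0}^ka_ib_i$ for forms $a_i,b_i$ depending holomorphically on $s$, and that $Z=Z(a_0,\dots,a_k)$ is a complete intersection. Then Theorem~\ref{thm:derivative} holds for $\AJ(\OO_Z)$ with
\[
\kappa=\det\frac{\partial(a_0,b_0,\dots,a_k,b_k)}{\partial(s,x_0,\dots,x_{2k})}.
\]
\end{corollary}

\begin{proof}
Let $\iota_i$ and $\epsilon_i$ be contraction and wedge product with the $i$th basis vector on $\Lambda^\bullet\C^{k+1}$. Put $D=\sum(a_i\iota_i+b_i\epsilon_i)$. Its blocks $A\colon\Lambda^{\mathrm{odd}}\to\Lambda^{\mathrm{even}}$ and $B\colon\Lambda^{\mathrm{even}}\to\Lambda^{\mathrm{odd}}$ form a factorization for $\OO_Z$ \cite{Eis}. The supertrace of $(dD)^{2k+2}$ is $2\tr((dA\,dB)^{k+1})$. The supertrace vanishes on products of fewer than $2k+2$ of the operators $\iota_i,\epsilon_i$, so it is alternating on products of $2k+2$ of them. It equals $1$ on $\iota_0\epsilon_0\cdots\iota_k\epsilon_k$, which is the projection onto $\Lambda^0$. Hence
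\[
2\tr\big((dA\,dB)^{k+1}\big)=(2k+2)!\;da_0\wedge db_0\wedge\dots\wedge da_k\wedge db_k.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:even}
Let $X\subseteq\PP^{2k+1}$ be smooth of dimension $2k\geq2$. Define $\kappa$ as in Theorem~\ref{thm:derivative}, with the volume form $dx_0\wedge\dots\wedge dx_{2k+1}$. By Lemma~\ref{lem:forms}, $\oint\omega_{k+1}(A)$ represents the pullback of $\ch_k(\coker A)$ to $\widehat X$, and this pullback determines the primitive part. The Wang sequence shows that $H^{2k+1}(\{Q\ne0\})$ injects into $H^{2k+1}(V_Q)$. So contracting \eqref{eq:dQomega} with the Euler field gives
\[
\ch_k^{\mathrm{prim}}(\G)=\frac{(-1)^{k+1}k!}{m\,(2\pi i)^k}\,\res\frac{\kappa\,\Omega}{Q^{k+1}} .
\]
This is the formula of \cite{FK}, with the derivatives antisymmetrized and with our normalization of the residue. The single form $\omega_{k+1}(A)$ thus computes the primitive Deligne Chern character in both parities.
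\end{remark}

\section{Algebraic cycles for Dwork hypersurfaces}\label{sec:dwork}

Let $k\ge2$ and $m=2k+1$. For $\psi\ne0$ with $\psi^m\ne m^m$, consider the smooth hypersurface $X_\psi\subseteq\PP^{2k}$ defined by
\[
Q=x_0^m+\dots+x_{2k}^m-\psi\,x_0\cdots x_{2k}.
\]
Write $w=x_{2k}$ and $\mu=x_0x_2\cdots x_{2k-2}$. For $s^2=(-1)^k\psi$, the hypersurface contains
\[
C_s=Z\big(x_0+x_1,\ \dots,\ x_{2k-2}+x_{2k-1},\ w^k-s\mu\big).
\]
The cycle $C_s-C_{-s}$ has degree zero, so it is homologically trivial. Put $\varpi=\res(\Omega/Q)$. Let $I(\psi)$ be the integral of $\varpi$ over a continuously varying chain with boundary $C_s-C_{-s}$. Finally, put
\[
\mathcal D=\psi(\psi\partial_\psi+1)^{m-1}-m^m\partial_\psi^{m-1}.
\]

\begin{theorem}\label{thm:dwork}
\begin{enumerate}
\item We have $\mathcal DI=c\,\psi^{-m/2}$ for a nonzero constant $c$.
\item For all but countably many $\psi$, no nonzero multiple of $C_s-C_{-s}$ is algebraically equivalent to zero on $X_\psi$.
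\end{enumerate}
\end{theorem}

For $k=2$, part (1) is the equation of \cite{MW}. See \cite{Ker} for more on normal functions of hypergeometric variations.

The group $G=\{(\zeta_i):\zeta_i^m=1,\ \prod\zeta_i=1\}$ acts on $X_\psi$ and fixes $\varpi$. A monomial is $G$-invariant exactly when its exponents are all congruent modulo $m$. Write $\nabla$ for $\nabla_\psi$, so that
\[
\nabla^j\varpi=j!\,\res\frac{(x_0\cdots x_{2k})^j\,\Omega}{Q^{j+1}} .
\]
At $\psi=0$, the invariant part of the Jacobian ring has basis $(x_0\cdots x_{2k})^j$ for $0\le j\le2k-1$. So, for all but finitely many $\psi$, the classes $\nabla^j\varpi$ with $j\le2k-1$ form a basis of $H^{2k-1}(X_\psi)^G$. Those with $j\le i$ span its subspace $F^{2k-1-i}$. We also use two classical facts \cite{GMP}. First, $\mathcal D\varpi=0$. Second, $\int\varpi\wedge\nabla^{2k-1}\varpi$ is a nonzero constant multiple of $(\psi^m-m^m)^{-1}$.

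\begin{proposition}\label{prop:dwork}
The $G$-invariant part of $\AJ(C_s-C_{-s})\in J^k(X_\psi)_\Q$ has a local holomorphic lift $\nu$ with
\[
\nabla_s\nu=\pm\frac{2m^k}{(2\pi i)^k}\,\nabla^k\varpi .
\]
\end{proposition}

\begin{proof}
For $0\le i<k$, put
\begin{gather*}
a_i=x_{2i}+x_{2i+1},\qquad M_i=\prod_{j<i}(-x_{2j}^2)\prod_{i<j<k}x_{2j}x_{2j+1},\\
b_i=\frac{x_{2i}^m+x_{2i+1}^m}{a_i}-\psi w\,x_{2i}M_i .
\end{gather*}
With $r=s\mu$, put $a_k=w^k-r$ and $b_k=w(w^k+r)$. The sum $\sum_{i<k}a_ix_{2i}M_i$ telescopes to $x_0x_1\cdots x_{2k-1}-(-1)^k\mu^2$. Hence $Q=\sum_{i\le k}a_ib_i$.

Where $\mu\ne0$, use the coordinates $r$, $w$, and $a_i,x_{2i}$ for $i<k$. Then
\[
da_k\wedge db_k=(mw^k+r)\,dw\wedge dr,\qquad
\psi\,x_{2i}M_i=\pm\frac{r^2}{x_{2i}}\prod_{i<j<k}\frac{x_{2j+1}}{x_{2j}} .
\]
So $b_i$ does not depend on $x_{2j}$ for $j<i$, and the matrix $(\partial b_i/\partial x_{2j})$ is triangular. Its diagonal entries are $f_i+\psi wM_i$, where
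\[
f_i=m\sum_{l=0}^{m-2}(-1)^lx_{2i}^{m-2-l}x_{2i+1}^l .
\]
By Corollary~\ref{cor:koszul},
\[
\kappa(s)=\pm(mw^k+s\mu)\,\mu\prod_{i<k}(f_i+\psi wM_i).
\]
The derivative of the invariant of $C_s-C_{-s}$ is given by
\[
\kappa(s)+\kappa(-s)=\pm2m\,w^k\mu\prod_{i<k}(f_i+\psi wM_i).
\]

Expand the product, and consider a term in which $\psi wM_i$ is chosen for a nonempty set of indices, with least element $i_0$. The exponent of $w$ lies between $k+1$ and $2k$, while $x_{2i_0+1}$ does not occur. So the term contains no invariant monomial. In the remaining term, invariance forces $l=k$ in every $f_i$. The invariant part is therefore $\pm2m^{k+1}(x_0\cdots x_{2k})^k$. Now apply Theorem~\ref{thm:derivative}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dwork}]
Work on a disc where the $\nabla^j\varpi$ form a basis. By Proposition~\ref{prop:dwork}, $\nabla\nu=\phi\,\nabla^k\varpi$, where $\phi$ is a nonzero multiple of $\psi^{-1/2}$. Subtracting a section of $F^k$, we obtain another lift
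\[
\tilde\nu=\nu-\sum_{j=0}^{k-1}(-1)^j\phi^{(j)}\,\nabla^{k-1-j}\varpi,
\qquad\text{with}\qquad\nabla\tilde\nu=(-1)^k\phi^{(k)}\,\varpi .
\]
Here $\phi^{(k)}$ is a nonzero multiple of $\psi^{-m/2}$.

(1) Up to sign and a period of $\varpi$, we have $I=\int\tilde\nu\wedge\varpi$. For $j\le2k-2$, the integral $\int\varpi\wedge\nabla^j\varpi$ vanishes by type. So $\partial_\psi^jI=\int\tilde\nu\wedge\nabla^j\varpi$ for $j\le2k-1$. The next derivative acquires the extra term $(-1)^k\phi^{(k)}\int\varpi\wedge\nabla^{2k-1}\varpi$. The operator $\mathcal D$ has order $2k$, has leading coefficient $\psi^m-m^m$, and kills $\varpi$. Hence $\mathcal DI$ is a nonzero multiple of $\phi^{(k)}$.

(2) The Abel--Jacobi invariant of an algebraically trivial cycle has a lift in $H^{k,k-1}\oplus H^{k-1,k}\subseteq F^{k-1}$. Suppose that a nonzero multiple of $C_s-C_{-s}$ is algebraically trivial for uncountably many $\psi$ in the disc. Then there is a flat, rational, $G$-invariant section $\nu_\Q$ such that $\tilde\nu-\nu_\Q\in F^{k-1}$ for uncountably many $\psi$, and hence for all $\psi$ in the disc. Write
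\[
\tilde\nu-\nu_\Q=\sum_{j\le k}g_j\nabla^j\varpi .
\]
The derivative of this section is a nonzero multiple of $\varpi$, so some $g_j$ is nonzero. Let $j_0$ be the largest such index. Since $j_0+1\le k+1\le2k-1$, the derivative has coefficient $g_{j_0}\ne0$ on the basis vector $\nabla^{j_0+1}\varpi$. This is a contradiction.
\end{proof}

\end{document}
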